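\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf k}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\BI}{\mathbf I}
\newcommand{\BR}{\mathbf R}
\newcommand{\BV}{\mathbf V}
\newcommand{\BZ}{\mathbf Z}
\newcommand{\bbn}{\mathbb N}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\binfty}{\bm\infty}
\newcommand{\bbeta}{\bm\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\eid}{\stackrel{d}{=}}
\newcommand{\SaS}{S$\alpha$S}
\DeclareMathOperator{\dist}{dist}

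\begin{document}

\title[A Short Proof of Extremal Theorems for Random Fields]
{A Short Proof of the Extremal Limit Theorems for Long Range Dependent
Stable Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 60G60, 60G70, 60G52; Secondary 60K05}
\keywords{Stable random field, extremal limit theorem, random sup
measure, renewal set, stable regenerative set, long range dependence}

\begin{abstract}
Chen and Samorodnitsky found the scaling limits of the extremes of a
class of symmetric stable random fields with long memory, as sup
measures and as elements of the multiparameter Skorohod space. We give
a short proof of their theorems for the entire range of parameters. Its
main step is a first moment estimate, which shows that independent
renewal sets either rarely come close together or, once close, meet
soon afterwards.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

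The maximum of a large i.i.d.\ sample with a regularly varying right
tail is approximately Fr\'echet distributed, a fact that goes back to
\citet{FT} and \citet{Gn}. Weak dependence typically changes the limit
only by a constant factor; see \citet{LLR}. Long memory can change both
the normalization and the type of the limit. For the symmetric
$\alpha$-stable (\SaS) processes generated by null recurrent Markov
chains, the normalization was found by \citet{Sa}. Functional limits
were obtained by \citet{OS} and \citet{LS} in a range of parameters
where they are still Fr\'echet. \citet{SW} treated the full range, and
found limits built from intersections of stable regenerative sets.

The corresponding random fields $(X_\bk,\,\bk\in\bbz^d)$ were studied
by \citet{CS}. Their main result, Theorem 4.1, gives the limit of the
suitably normalized random sup measures
\begin{equation}\label{e:eta.n}
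\eta_\bn(B)=\max_{\bk/\bn\in B}X_\bk,\qquad B\subset\bbr_+^d,
\end{equation}
as all coordinates of $\bn$ tend to infinity. Their Theorem 5.1 gives
the limit of the partial maxima in the Skorohod $J_1$ topology, and
their Theorems 4.2 and 5.2 deal with $|X_\bk|$. We prove these four
theorems under the original hypotheses, and we keep their numbering.

The field is a sum of independent signed contributions, each supported
on a product of renewal sets, and contributions add up where these sets
intersect. A single rescaled renewal set converges to a stable
regenerative set. The difficulty is that intersection is not a
continuous operation: the limiting sets could meet although the
discrete sets miss each other. The only earlier proof known to us, that
of \citet{CS}, resolves this with three results of \citet{SW}. These
are the convergence in law of each rescaled intersection (Theorem 5.4
there), a passage from marginal to joint convergence of intersections
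(Theorem 2.1), and a criterion for the limiting sets to meet, proved by
an analysis of overshoots (Lemma 3.1).

We replace these three results by Lemma \ref{l:meet}. Wait until the
renewal sets first come close together, and count their common points
in a short window after that time. Three estimates of the mean of this
count show that either the sets are unlikely to come close at all, or
they are likely to meet in the window. Hence a coupling in which the
individual sets converge makes all their intersections converge as
well, and the law of an intersection never has to be identified. The
second simplification concerns the remainder of the series. It is
handled in \citet{CS} by a splitting into two ranges, an auxiliary
infinitely divisible field and moment inequalities. Here one
exponential moment suffices.

Several ingredients are borrowed. Truncating the series, writing the
truncated maximum as a maximum over sets of indices, and looking for
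times at which only prescribed chains visit the origin are ideas from
\citet{SW} and \citet{CS}. The time change in Section \ref{sec:maxima}
follows the latter paper. Bounding a hitting probability by a ratio of
expected numbers of visits is the classical first entrance argument.
For intersections of renewal sets, see \citet{AB}, and see
\citet[Section 3.1]{CW} for a recent use of the first entrance
decomposition. The exponential estimate is of the type used by
\citet{Be}. Apart from standard facts on regular variation, Poisson
processes and weak convergence, we quote three results: the series
representation of a stable integral, the functional limit theorem for
i.i.d.\ sums, and the renewal theorem of \citet{GL}. None of them
concerns intersections.

Section \ref{sec:field} defines the random field. Section
\ref{sec:sets} contains the estimate for renewal sets and describes the
limit. The theorems for sup measures are proved in Section
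\ref{sec:sup}, and those for partial maxima in Section
\ref{sec:maxima}.

\medskip
{\bf Notation}: \ Products, quotients and inequalities of vectors are
understood coordinatewise, and $\bn\to\binfty$ means
$\min_i n_i\to\infty$. A rectangle is a product of $d$ bounded
subintervals of $\bbr_+=[0,\infty)$ of positive length, with or without
their endpoints. We write $[\ell]=\{1,\ldots,\ell\}$ and
$a^\pm=\max(\pm a,0)$, and $RV_\rho$ is the class of sequences that are
regularly varying with index $\rho$.

\section{A \SaS\ random field driven by Markov chains}\label{sec:field}

For each $i=1,\ldots,d$ take an irreducible, aperiodic, null recurrent
Markov chain on $\bbz$, and normalize its invariant measure
$\pi^{(i)}$ by $\pi^{(i)}_0=1$. Let $\mu_i$ be the shift invariant
$\sigma$-finite measure on $\bbz^\bbz$ under which the coordinates
$(x_k)$ form this chain, with marginals $\pi^{(i)}$. Write $P_0^{(i)}$
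for the law of the chain started at $0$, and $\varphi$ for its first
return time to $0$. The only further assumption is that
\begin{equation}\label{e:rv}
\bar F_i(n):=P_0^{(i)}(\varphi>n)\in RV_{-\beta_i}
\quad\text{for some }0<\beta_i<1 .
\end{equation}
Let $0<\alpha<2$, and let $M$ be a \SaS\ random measure on
$(\bbz^\bbz)^d$ with control measure $\mu_1\times\cdots\times\mu_d$.
The random field of \citet{CS} is
\begin{equation}\label{e:field}
X_\bk=\int\one\bigl(x^{(1)}_{k_1}=\cdots=x^{(d)}_{k_d}=0\bigr)\,M(dx),
\qquad\bk\in\bbz^d .
\end{equation}
A decomposition at the last zero, together with Karamata's theorem,
gives
\begin{equation}\label{e:w}
w_n^{(i)}:=\mu_i(x_k=0\text{ for some }0\le k\le n)
=\sum_{k=0}^n\bar F_i(k)\sim\frac{n\bar F_i(n)}{1-\beta_i}.
\end{equation}
Thus $w^{(i)}$ is increasing, is at least $1$, and belongs to
$RV_{1-\beta_i}$. The normalizing constants are
\[
b_\bn=\prod_{i=1}^d\bigl(w^{(i)}_{n_i}\bigr)^{1/\alpha}.
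\]

Let $Z_n^{(i)}$ be the random set $\{k\ge0:x_k=0\}$ under $\mu_i$
conditioned on the event in \eqref{e:w}. By the Markov property,
\begin{equation}\label{e:Z}
Z_n^{(i)}\eid\sigma_n^{(i)}+\tau^{(i)},\qquad
P\bigl(\sigma_n^{(i)}\le k\bigr)=w_k^{(i)}/w_n^{(i)},\quad 0\le k\le n,
\end{equation}
where $\tau^{(i)}$ is the zero set of the chain under $P_0^{(i)}$ and
is independent of $\sigma_n^{(i)}$. Since $\mu_i(x_k=0)=1$,
\begin{equation}\label{e:point}
P\bigl(k\in Z_n^{(i)}\bigr)\le1/w_n^{(i)}\quad\text{for all }k\ge0 .
\end{equation}

Let $Z^{(i)}_{j,n_i}$, $1\le i\le d$, $j\ge1$, be independent, with the
laws of $Z^{(i)}_{n_i}$, and put
$\BZ_{j,\bn}=\prod_iZ^{(i)}_{j,n_i}$. Let $(\Gamma_j)$ be the arrival
times of a Poisson process of rate $1$, and let $(s_j)$ be i.i.d.\
symmetric signs. The sets, the arrival times and the signs are taken
independent. Define
\begin{equation}\label{e:Y}
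a_j=s_j\Gamma_j^{-1/\alpha},\qquad
Y_\bn(\bk)=\sum_{j=1}^\infty a_j\one(\bk\in\BZ_{j,\bn}).
\end{equation}
For $\zero\le\bk\le\bn$ the integrands in \eqref{e:field} vanish
outside the product of the events in \eqref{e:w}, which has measure
$b_\bn^\alpha$. The series representation of stable integrals
\citep[Section 3.10]{ST} therefore states that the series in
\eqref{e:Y} converges a.s.\ and that
\begin{equation}\label{e:series}
(X_\bk)_{\zero\le\bk\le\bn}\eid
\bigl(C_\alpha^{1/\alpha}b_\bn Y_\bn(\bk)\bigr)_{\zero\le\bk\le\bn},
\qquad
C_\alpha=\Bigl(\int_0^\infty x^{-\alpha}\sin x\,dx\Bigr)^{-1}.
\end{equation}

Finally, let $u_i(k)=P(k\in\tau^{(i)})$. The theorem of \citet{GL}
(see also \citealp[Section 8.6]{BGT}) says that an aperiodic renewal
sequence satisfying \eqref{e:rv} has
$\liminf_k k\bar F_i(k)u_i(k)=\pi^{-1}\sin\pi\beta_i$, and that the
limit exists if $\beta_i>1/2$. By \eqref{e:w} this means that, for a
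constant $c_i\in(0,\infty)$,
\begin{equation}\label{e:GL}
\liminf_{k\to\infty}w_k^{(i)}u_i(k)=c_i,\qquad\text{and}\qquad
\lim_{k\to\infty}w_k^{(i)}u_i(k)=c_i\ \text{ if }\beta_i>1/2 .
\end{equation}

\section{Stable regenerative sets and the limiting sup measure}
\label{sec:sets}

We first work in one coordinate, and we omit the index $i$ until the
end of Remark \ref{r:GL}.

The $\beta$-stable regenerative set $R_\beta$ is the closed range of a
$\beta$-stable subordinator $L_\beta$. Its law is invariant under
dilations. It has Lebesgue measure zero, because $L_\beta$ increases
only by jumps. Let $\tilde R=V+R_\beta$, where $V$ is independent of
$R_\beta$ and $P(V\le v)=v^{1-\beta}$ for $0\le v\le1$. As $V$ has a
density,
\begin{equation}\label{e:polar}
P(t\in\tilde R)=0\quad\text{for every }t .
\end{equation}

It is well known that a rescaled renewal set converges to $R_\beta$
\citep[Appendix A]{Gi}. We need this in the following form. Let
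$0=\tau_0<\tau_1<\cdots$ be the points of $\tau$. Under \eqref{e:rv},
the functional limit theorem of \citet{Sk} provides constants $r_n$
such that $(\tau_{\lfloor r_nt\rfloor}/n)_{t\ge0}\Rightarrow L_\beta$
in the $J_1$ topology of $D[0,\infty)$. Also, $\sigma_n/n\Rightarrow V$
by \eqref{e:Z}. By the Skorohod representation theorem we may realize
these pairs, for all $n$, on one probability space on which they
converge a.s. After time changes, which do not alter ranges, we then
have nondecreasing paths with ranges $Z_n/n$ that converge locally
uniformly to $V+L_\beta$. The limiting path is unbounded, so only a
bounded time interval affects distances from points of $[0,1]$.
Therefore
\begin{equation}\label{e:couple}
\sup_{0\le t\le1}\bigl|\dist(t,Z_n/n)-\dist(t,\tilde R)\bigr|\to0
\quad\text{a.s.}
\end{equation}

Let $((Z_{j,n})_{n\ge1},\tilde R_j)$, $j\ge1$, be independent copies of
this coupled family. For a finite nonempty set $S\subset\bbn$ put
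\[
I_{S,n}=[0,1]\cap\bigcap_{j\in S}\frac1nZ_{j,n},\qquad
I_S=[0,1]\cap\bigcap_{j\in S}\tilde R_j,
\]
and let $I_{\emptyset,n}=\{0,1/n,\ldots,1\}$ and $I_\emptyset=[0,1]$.
The next proposition contains all that we need about intersections.
Part (a) is known; see \citet{Ha} and \citet[Lemma 3.1]{SW}. Here it
comes from the same estimate as part (b).

\begin{proposition}\label{p:inter}
Let $S\subset\bbn$ be finite.
\begin{itemize}
\item[(a)] If $|S|(1-\beta)\ge1$, then $I_S=\emptyset$ a.s.
\item[(b)] For every interval $J\subset[0,1]$ of positive length, as
$n\to\infty$,
\[
\one(I_{S,n}\cap J\ne\emptyset)\to\one(I_S\cap J\ne\emptyset)
\quad\text{in probability.}
\]
\end{itemize}
\end{proposition}

To state the estimate, let $m=|S|\ge1$ and $\gamma=m(1-\beta)$. Fix an
interval $J\subset[0,1]$ and numbers $0<2\eps<\delta\le1$. Define
\[
K=\min\bigl\{k\in nJ\cap\bbz:\
Z_{j,n}\cap[k,k+\eps n]\ne\emptyset\text{ for all }j\in S\bigr\},
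\]
and let $A_n$ be the event that such a $k$ exists. On $A_n$, let $N$ be
the number of points of $\bigcap_{j\in S}Z_{j,n}$ in $[K,K+\delta n]$.
Off $A_n$, let $N=0$.

\begin{lemma}\label{l:meet}
With $c$ the constant in \eqref{e:GL},
\begin{align}
\limsup_{n\to\infty}P(A_n)&\le\frac{2c^{-m}}{\log(\delta/(2\eps))}
&&\text{if }\gamma\ge1,\label{e:rare}\\
\limsup_{n\to\infty}P(A_n,\,N=0)&\le(2\eps/\delta)^{1-\gamma}
&&\text{if }\gamma<1.\label{e:soon}
\end{align}
\end{lemma}

\begin{proof}
On $A_n$, let $K+y_j$ be the first point of $Z_{j,n}$ in $[K,\infty)$,
so that $0\le y_j\le\eps n$. Whether a set meets $[k,k+\eps n]$ is
decided by its first point in $[k,\infty)$. Hence the event that $K$
and $(y_j)_{j\in S}$ take given values depends on each $Z_{j,n}$ only
up to its point $K+y_j$. By the Markov property, given these values,
the sets $(Z_{j,n}-K)\cap[0,\infty)$ are independent and distributed as
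$y_j+\tau$. The conditional mean of $N$ is thus
\[
\sum_{0\le k\le\delta n}\ \prod_{j\in S}u(k-y_j),
\]
where $u$ vanishes on the negative integers. If $k\ge2\eps n$, then
$\eps n\le k-y_j\le k$. So \eqref{e:GL} and the monotonicity of $w$
give $u(k-y_j)\ge(c-o(1))/w_k$, uniformly in such $k$ and in $y_j$.
Since $w_{\lfloor nt\rfloor}/w_n\to t^{1-\beta}$ uniformly on
$[2\eps,\delta]$, we obtain
\begin{equation}\label{e:lower}
EN\ge(1-o(1))\,P(A_n)\,\frac{c^mn}{w_n^m}
\int_{2\eps}^\delta t^{-\gamma}\,dt .
\end{equation}

All the points counted by $N$ lie in $[0,2n]$, so \eqref{e:point} gives
\begin{equation}\label{e:upper1}
EN\le(2n+1)/w_n^m .
\end{equation}
For $\gamma\ge1$ the integral in \eqref{e:lower} is at least
$\log(\delta/(2\eps))$, and \eqref{e:rare} follows.

Let $\gamma<1$. If $m=1$, then $N>0$ on $A_n$, and \eqref{e:soon} is
trivial. If $m\ge2$, then $\beta>1/2$, so $u(k)\sim c/w_k$ by
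\eqref{e:GL}. At the first point counted by $N$, the $m$ sets start
afresh as independent copies of $\tau$. Therefore, by Karamata's
theorem,
\begin{equation}\label{e:upper2}
EN\le P(N>0)\sum_{0\le k\le\delta n}u(k)^m
=(1+o(1))\,P(N>0)\,\frac{c^mn}{w_n^m}\int_0^\delta t^{-\gamma}\,dt .
\end{equation}
Comparison with \eqref{e:lower} gives
$P(N>0)\ge\bigl(1-(2\eps/\delta)^{1-\gamma}\bigr)P(A_n)-o(1)$. Since
$\{N>0\}\subset A_n$, this proves \eqref{e:soon}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:inter}]
The case $S=\emptyset$ is trivial, so let $S\ne\emptyset$. Suppose that
$A_n$ is defined using an open interval $G\subset[0,1]$. If
$t\in I_S\cap G$, then by \eqref{e:couple} there are
$z_{j,n}\in Z_{j,n}$, $j\in S$, with $z_{j,n}/n\to t$. Taking
$k=\min_jz_{j,n}$, we see that $A_n$ occurs for all large $n$. Hence
\begin{equation}\label{e:near}
P(I_S\cap G\ne\emptyset,\ A_n^c)\to0 .
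\end{equation}

(a) Take $G=(0,1)$ and $\delta=1$, combine \eqref{e:near} with
\eqref{e:rare}, and let $\eps\to0$. This shows that $I_S$ a.s.\ misses
$(0,1)$. It misses $0$ and $1$ by \eqref{e:polar}.

(b) Let $a<b$ be the endpoints of $J$. By \eqref{e:polar}, a.s.\
neither belongs to $I_S$. So if $I_S$ misses $J$, the continuous
function $\max_{j\in S}\dist(\cdot,\tilde R_j)$ is bounded away from
zero on $[a,b]$. By \eqref{e:couple}, $I_{S,n}$ then misses $J$ for all
large $n$.

It remains to show that
$P(I_S\cap(a,b)\ne\emptyset,\ I_{S,n}\cap J=\emptyset)\to0$, and by (a)
we may assume that $\gamma<1$. Take $\delta<b-a$ and
$G=(a,b-\delta)$. On $A_n$ we have $[K,K+\delta n]\subset nJ$, so $N>0$
implies that $I_{S,n}$ meets $J$. By \eqref{e:near} and \eqref{e:soon},
\[
\limsup_{n\to\infty}
P\bigl(I_S\cap(a,b-\delta)\ne\emptyset,\ I_{S,n}\cap J=\emptyset\bigr)
\le(2\eps/\delta)^{1-\gamma}.
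\]
Now let $\eps\to0$, and then $\delta\to0$.
\end{proof}

\begin{remark}\label{r:GL}
For $\beta\le1/2$ the limit in \eqref{e:GL} may fail to exist; see
\citet{CD}. In that range we used only the lower bound on $u$. This is
why no condition on the point probabilities $P_0(\varphi=n)$ is needed.
\end{remark}

We return to $d$ dimensions. From now on the coupled families are taken
independent over $i$ and $j$, and independent of $(a_j)$, and they are
the sets used in \eqref{e:Y}. Put
\[
\tilde\BR_j=\prod_{i=1}^d\tilde R_j^{(i)},\qquad
\BI_S=\prod_{i=1}^dI_S^{(i)},\qquad
\BI_{S,\bn}=\prod_{i=1}^dI^{(i)}_{S,n_i}.
\]
Thus $\BI_S$ is the part of $[0,1]^d$ common to the $\tilde\BR_j$,
$j\in S$. Likewise, $\BI_{S,\bn}$ consists of the points $\bk/\bn$ of
$[0,1]^d$ with $\bk\in\BZ_{j,\bn}$ for all $j\in S$. We also fix an
integer
\begin{equation}\label{e:kappa}
\kappa>\max_{1\le i\le d}(1-\beta_i)^{-1}.
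\end{equation}
By Proposition \ref{p:inter}(a), a.s.\ no point of $[0,1]^d$ belongs to
$\kappa$ of the sets $\tilde\BR_j$.

Next we recall the space $\mathcal M(\bbr_+^d)$ of sup measures; see
\citet{OTV}. A sup measure can be identified with an upper
semicontinuous function $h:\bbr_+^d\to[-\infty,\infty]$, acting on sets
by $h(B)=\sup_Bh$, with $\sup\emptyset=-\infty$. We allow negative
values because $X_\bk$ may be negative. The sup vague topology is
compact and metrizable. In it, $h_n\to h$ means that
$\liminf h_n(G)\ge h(G)$ for open $G$ and $\limsup h_n(C)\le h(C)$ for
compact $C$.

For this convergence it is enough that $h_n(B)\to h(B)$ for the
countably many relatively open rectangles $B$ with rational corners.
Indeed, an open set is a union of such rectangles, and if $h(C)<z$,
then $C$ is covered by finitely many of them with $h(B)<z$. By the
continuous mapping theorem, random sup measures therefore satisfy
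$h_n\Rightarrow h$ as soon as
\begin{equation}\label{e:crit}
(h_n(B_1),\ldots,h_n(B_r))\Rightarrow(h(B_1),\ldots,h(B_r))
\quad\text{for all $r$ and all rectangles }B_1,\ldots,B_r .
\end{equation}

The limit found by \citet{CS} is defined as follows. Let $(U_j,\BV_j)$
be the points of a Poisson process on $(0,\infty)\times(0,\infty)^d$
with mean measure
$\alpha z^{-1-\alpha}dz\prod_i(1-\beta_i)v_i^{-\beta_i}dv_i$. Mark them
with i.i.d.\ sets $\BR_j$, each a product of independent copies of
$R_{\beta_1},\ldots,R_{\beta_d}$, and set
\begin{equation}\label{e:limit}
\eta_{\alpha,\bbeta}(\bt)=\sum_jU_j\one(\bt\in\BV_j+\BR_j),
\qquad\bt\in\bbr_+^d .
\end{equation}
Let $H=\sum_i(1-\beta_i)/\alpha$. For $T>0$, the map
$(U,\BV,\BR)\mapsto(T^{-H}U,\BV/T,\BR/T)$ preserves the mean measure of
the marked process, so
\begin{equation}\label{e:ss}
\eta_{\alpha,\bbeta}(T\,\cdot)\eid T^H\eta_{\alpha,\bbeta}(\cdot).
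\end{equation}
On $[0,1]^d$ only the points with $\BV_j\in[0,1]^d$ contribute, so
there $\eta_{\alpha,\bbeta}$ has the law of
$\sum_j\Gamma_j^{-1/\alpha}\one(\,\cdot\in\tilde\BR_j)$. At every point
this series has fewer than $\kappa$ nonzero terms, so it converges
uniformly. Together with \eqref{e:ss}, this shows that
$\eta_{\alpha,\bbeta}$ is a.s.\ finite and upper semicontinuous on
$\bbr_+^d$.

On our probability space define, for $\bt\in[0,1]^d$,
\[
\eta^\pm(\bt)=\sum_{j=1}^\infty a_j^\pm\one(\bt\in\tilde\BR_j),\qquad
\eta^\pm_\ell(\bt)=\sum_{j=1}^\ell a_j^\pm\one(\bt\in\tilde\BR_j).
\]
The signs split $(\Gamma_j)$ into two independent Poisson processes of
rate $1/2$. Hence
\begin{equation}\label{e:thin}
\eta^+\text{ and }\eta^-\text{ are independent copies of }
2^{-1/\alpha}\eta_{\alpha,\bbeta}\text{ on }[0,1]^d .
\end{equation}
Counting the nonzero terms once more, we have, a.s.,
\begin{equation}\label{e:limtail}
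0\le\eta^\pm(\bt)-\eta_\ell^\pm(\bt)\le\kappa\Gamma_{\ell+1}^{-1/\alpha}
\quad\text{for all }\bt\in[0,1]^d .
\end{equation}

\section{Convergence of the sup measures}\label{sec:sup}

We now prove the main theorem of \citet{CS}, for the sup measures
\eqref{e:eta.n} of the field \eqref{e:field}.

\begin{theorem}\label{t:sup}
Let $0<\alpha<2$ and $\bbeta\in(0,1)^d$. Then, weakly in
$\mathcal M(\bbr_+^d)$ with the sup vague topology,
\[
\frac1{b_\bn}\eta_\bn\Rightarrow
\Bigl(\frac{C_\alpha}2\Bigr)^{1/\alpha}\eta_{\alpha,\bbeta}
\quad\text{as }\bn\to\binfty .
\]
\end{theorem}

Let $Y_{\bn,\ell}(\bk)$ be the sum of the first $\ell$ terms of the
series in \eqref{e:Y}, and write $a_S=\sum_{j\in S}a_j$, with
$a_\emptyset=0$. For every nonempty $B\subset[0,1]^d$,
\begin{equation}\label{e:max}
\eta_\ell^\pm(B)=
\max\{\pm a_S:\ S\subset[\ell],\ \BI_S\cap B\ne\emptyset\}.
\end{equation}
Indeed, $\pm a_S\le\eta_\ell^\pm(\bt)$ whenever $\bt\in\BI_S$, with
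equality for $S=\{j\le\ell:\pm a_j>0,\ \bt\in\tilde\BR_j\}$. The
discrete counterpart of \eqref{e:max} is the following variant of Lemma
4.1 in \citet{CS} and Lemma 5.5 in \citet{SW}.

\begin{lemma}\label{l:values}
Let $B\subset[0,1]^d$ be a rectangle. Outside an event of probability
at most $\ell2^\ell b_\bn^{-\alpha}$, for all $\bt\in[0,1]^d$,
\[
\bigl\{Y_{\bn,\ell}(\bk):\ \bk/\bn\in B\cap[\zero,\bt]\bigr\}
=\bigl\{a_S:\ S\subset[\ell],\
\BI_{S,\bn}\cap B\cap[\zero,\bt]\ne\emptyset\bigr\}.
\]
\end{lemma}

\begin{proof}
The left side is always contained in the right side: take
$S=\{j\le\ell:\bk\in\BZ_{j,\bn}\}$. Conversely, if the finite product
set $\BI_{S,\bn}\cap B$ is nonempty, it has a coordinatewise least
point $\bk_S/\bn$. This point lies in $[\zero,\bt]$ whenever any point
of the set does. It is determined by the sets $\BZ_{j,\bn}$, $j\in S$.
By independence and \eqref{e:point}, for each $j\notin S$ the
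probability that $\bk_S$ exists and belongs to $\BZ_{j,\bn}$ is at most
$b_\bn^{-\alpha}$. Outside the union of these events over
$S\subset[\ell]$ and $j\in[\ell]\setminus S$, we have
$Y_{\bn,\ell}(\bk_S)=a_S$ whenever $\bk_S$ exists.
\end{proof}

With high probability, the remainder of the series obeys the same bound
as in \eqref{e:limtail}.

\begin{proposition}\label{p:tail}
For every fixed $\ell$, as $\bn\to\binfty$,
\[
P\Bigl(\max_{\zero\le\bk\le\bn}|Y_\bn(\bk)-Y_{\bn,\ell}(\bk)|
>\kappa\Gamma_{\ell+1}^{-1/\alpha}\Bigr)\to0 .
\]
\end{proposition}

\begin{proof}
Write $P_\Gamma$ and $E_\Gamma$ for probability and expectation given
$(\Gamma_j)$. For $j>\ell$ let
$q_j=(\Gamma_{\ell+1}/\Gamma_j)^{1/\alpha}\le1$. Then
$Q=\sum_{j>\ell}q_j^2$ is a.s.\ finite, because $\Gamma_j\sim j$ and
$\alpha<2$. Fix $\bk$, and put
\[
\xi=\Gamma_{\ell+1}^{1/\alpha}\bigl(Y_\bn(\bk)-Y_{\bn,\ell}(\bk)\bigr)
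=\sum_{j>\ell}s_jq_j\one(\bk\in\BZ_{j,\bn}).
\]
Define $\theta\ge0$ by $e^\theta=b_\bn^\alpha$, so that
$P(\bk\in\BZ_{j,\bn})\le e^{-\theta}$ by \eqref{e:point}. The power
series of $\cosh$ shows that $\cosh(\theta q)-1\le q^2e^\theta$ for
$0\le q\le1$. By independence and Fatou's lemma,
\[
E_\Gamma e^{\pm\theta\xi}\le
\prod_{j>\ell}\bigl(1+e^{-\theta}(\cosh(\theta q_j)-1)\bigr)
\le\prod_{j>\ell}(1+q_j^2)\le e^Q .
\]
Hence $P_\Gamma(|\xi|>\kappa)\le2e^Qb_\bn^{-\alpha\kappa}$. Summing
over $\bk$, we see that the event in the proposition has conditional
probability at most
\[
2e^Q\prod_{i=1}^d(n_i+1)\bigl(w^{(i)}_{n_i}\bigr)^{-\kappa}.
\]
Each factor of the product tends to zero, by \eqref{e:w} and
\eqref{e:kappa}. Bounded convergence, applied to the conditional
probabilities, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sup}]
Fix $\ell$ and a rectangle $B\subset[0,1]^d$. Apply Proposition
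\ref{p:inter}(b) in each coordinate. It shows that, with probability
tending to one, $\BI_{S,\bn}$ and $\BI_S$ meet $B$ for the same sets
$S\subset[\ell]$. By Lemma \ref{l:values} with $\bt=(1,\ldots,1)$, and
by \eqref{e:max}, the probability that
$\max_{\bk/\bn\in B}(\pm Y_{\bn,\ell}(\bk))=\eta_\ell^\pm(B)$ tends to
one. Proposition \ref{p:tail} and \eqref{e:limtail} now give
\[
P\Bigl(\Bigl|\max_{\bk/\bn\in B}\bigl(\pm Y_\bn(\bk)\bigr)-\eta^\pm(B)
\Bigr|>2\kappa\Gamma_{\ell+1}^{-1/\alpha}\Bigr)\to0 .
\]
Since $\ell$ is arbitrary and $\Gamma_{\ell+1}\to\infty$ a.s.,
\begin{equation}\label{e:prob}
\max_{\bk/\bn\in B}\bigl(\pm Y_\bn(\bk)\bigr)\to\eta^\pm(B)
\quad\text{in probability.}
\end{equation}
By \eqref{e:series} and \eqref{e:thin}, this gives the joint
convergence \eqref{e:crit} for rectangles in $[0,1]^d$. For a positive
integer $T$ we have
\begin{equation}\label{e:scale}
\eta_\bn(TB)=\eta_{T\bn}(B),\qquad b_{T\bn}/b_\bn\to T^H .
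\end{equation}
In view of \eqref{e:ss}, the joint convergence extends to rectangles in
$[0,T]^d$, and so to all rectangles.
\end{proof}

The result for $\tilde\eta_\bn(B)=\max_{\bk/\bn\in B}|X_\bk|$ follows
at once.

\begin{theorem}\label{t:supabs}
Let $\eta^{(1)}_{\alpha,\bbeta}$ and $\eta^{(2)}_{\alpha,\bbeta}$ be
independent copies of $\eta_{\alpha,\bbeta}$. Under the assumptions of
Theorem \ref{t:sup}, and in the same space,
\[
\frac1{b_\bn}\tilde\eta_\bn\Rightarrow
\Bigl(\frac{C_\alpha}2\Bigr)^{1/\alpha}
\max\bigl(\eta^{(1)}_{\alpha,\bbeta},\eta^{(2)}_{\alpha,\bbeta}\bigr)
\quad\text{as }\bn\to\binfty .
\]
\end{theorem}

\begin{proof}
By \eqref{e:prob},
$\max_{\bk/\bn\in B}|Y_\bn(\bk)|\to\max(\eta^+(B),\eta^-(B))$ in
probability for every rectangle $B\subset[0,1]^d$. We conclude as
above, using the independence in \eqref{e:thin}.
\end{proof}

\begin{remark}
Taking the positive part of a sup measure is a continuous operation. So
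is extending it to $\bbr^d$ by $B\mapsto h(B\cap\bbr_+^d)$. Both
theorems therefore also hold for nonnegative sup measures on $\bbr^d$,
the setting in which \citet{CS} state them.
\end{remark}

\section{Convergence of the partial maxima}\label{sec:maxima}

For $\bt\in\bbr_+^d$ let
\[
M_\bn(\bt)=\max_{\zero\le\bk\le\bn\bt}X_\bk,\qquad
\tilde M_\bn(\bt)=\max_{\zero\le\bk\le\bn\bt}|X_\bk|,\qquad
W_{\alpha,\bbeta}(\bt)=\eta_{\alpha,\bbeta}([\zero,\bt]).
\]
The $J_1$ topology on $D([0,T]^d)$ is given by the metric
\[
d_J(f,g)=\inf_\lambda\max\bigl(\|\lambda-\mathrm{id}\|_\infty,\,
\|f\circ\lambda-g\|_\infty\bigr),
\]
where $\lambda(\bt)=(\lambda_1(t_1),\ldots,\lambda_d(t_d))$ and each
$\lambda_i$ is an increasing homeomorphism of $[0,T]$; see \citet{BW}
and \citet{St}. Weak convergence in $D(\bbr_+^d)$ follows from weak
convergence of the restrictions to $[0,T]^d$ for all positive integers
$T$.

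\begin{theorem}\label{t:J}
Let $0<\alpha<2$ and $\bbeta\in(0,1)^d$. Then, weakly in $D(\bbr_+^d)$
with the $J_1$ topology,
\[
\frac1{b_\bn}M_\bn\Rightarrow
\Bigl(\frac{C_\alpha}2\Bigr)^{1/\alpha}W_{\alpha,\bbeta}
\quad\text{as }\bn\to\binfty .
\]
\end{theorem}

\begin{proof}
By \eqref{e:scale} and \eqref{e:ss} it is enough to work on $[0,1]^d$.
Put
\[
f_\bn(\bt)=\max_{\zero\le\bk\le\bn\bt}Y_\bn(\bk),\qquad
f(\bt)=\eta^+([\zero,\bt]),
\]
and define $f_{\bn,\ell}$ and $f_\ell$ in the same way from
$Y_{\bn,\ell}$ and $\eta_\ell^+$. By \eqref{e:series} and
\eqref{e:thin}, it suffices to show that $d_J(f_\bn,f)\to0$ in
probability.

Fix $\ell$. For $S\subset[\ell]$ let $\bt_{S,\bn}$ and $\bt_S$ be the
vectors with coordinates
\[
t^{(i)}_{S,\bn}=\min I^{(i)}_{S,n_i},\qquad t^{(i)}_S=\min I^{(i)}_S,
\]
where we set $\min\emptyset=2$. Both vectors vanish for $S=\emptyset$.
By \eqref{e:max}, and by Lemma \ref{l:values} with $B=[0,1]^d$,
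\begin{equation}\label{e:steps}
f_\ell(\bt)=\max\{a_S:\bt_S\le\bt\},\qquad
f_{\bn,\ell}(\bt)=\max\{a_S:\bt_{S,\bn}\le\bt\}
\quad\text{for all }\bt\in[0,1]^d,
\end{equation}
the second identity holding with probability tending to one. In
particular, \eqref{e:limtail} shows that $f$ is a uniform limit of step
functions in $D([0,1]^d)$, so it belongs to this space.

Fix $i$. Proposition \ref{p:inter}(b), applied to $J=[0,q]$ with $q$ in
an arbitrarily fine finite grid that contains $1$, shows that
$t^{(i)}_{S,\bn}\to t^{(i)}_S$ in probability. We claim that those of
the numbers $t_S^{(i)}$, $S\ne\emptyset$, that differ from $2$ are
a.s.\ distinct points of $(0,1)$. They avoid $0$ and $1$ by
\eqref{e:polar}. If $j\in S'\setminus S$, then $t_S^{(i)}$ is
independent of $\tilde R_j^{(i)}$, so by \eqref{e:polar} it a.s.\ lies
outside this set. On the other hand, $t_{S'}^{(i)}$ lies in this set
unless it equals $2$. This proves the claim.

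Consequently, with probability tending to one, $t^{(i)}_{S,\bn}=2$
exactly when $t^{(i)}_S=2$, and the remaining $t^{(i)}_{S,\bn}$,
$S\ne\emptyset$, lie in $(0,1)$ in the same strict order as their
limits. Linear interpolation then gives an increasing homeomorphism
$\lambda_i$ of $[0,1]$ that sends each $t^{(i)}_S\ne2$ to
$t^{(i)}_{S,\bn}$, and
\[
\|\lambda_i-\mathrm{id}\|_\infty\le
\max_{S\subset[\ell]}\bigl|t^{(i)}_{S,\bn}-t^{(i)}_S\bigr| .
\]
Now $\bt_S\le\bt$ if and only if $\bt_{S,\bn}\le\lambda(\bt)$, so
\eqref{e:steps} gives $f_{\bn,\ell}\circ\lambda=f_\ell$. Thus
$d_J(f_{\bn,\ell},f_\ell)\to0$ in probability.

Finally, $d_J$ is at most the uniform distance. By Proposition
\ref{p:tail} and \eqref{e:limtail}, with probability tending to one,
\[
d_J(f_\bn,f)\le d_J(f_{\bn,\ell},f_\ell)
+2\kappa\Gamma_{\ell+1}^{-1/\alpha}.
\]
Letting $\bn\to\binfty$ and then $\ell\to\infty$ completes the proof.
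\end{proof}

\begin{theorem}\label{t:Jabs}
Let $W^{(1)}_{\alpha,\bbeta}$ and $W^{(2)}_{\alpha,\bbeta}$ be
independent copies of $W_{\alpha,\bbeta}$. Under the assumptions of
Theorem \ref{t:J}, and in the same space,
\[
\frac1{b_\bn}\tilde M_\bn\Rightarrow
\Bigl(\frac{C_\alpha}2\Bigr)^{1/\alpha}
\max\bigl(W^{(1)}_{\alpha,\bbeta},W^{(2)}_{\alpha,\bbeta}\bigr)
\quad\text{as }\bn\to\binfty .
\]
\end{theorem}

\begin{proof}
In the preceding proof replace $Y_\bn$ and $Y_{\bn,\ell}$ by their
absolute values, $\eta^+$ by $\max(\eta^+,\eta^-)$, and $\eta_\ell^+$
by $\max(\eta_\ell^+,\eta_\ell^-)$. By \eqref{e:max} and Lemma
\ref{l:values}, the identities \eqref{e:steps} then hold with $|a_S|$
in place of $a_S$. The time change and the bounds on the remainders are
unchanged, and \eqref{e:thin} identifies the limit.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Alexander and Berger(2016)]{AB}
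K.~S. Alexander and Q.~Berger (2016).
Local asymptotics for the first intersection of two independent
renewals. \emph{Electron. J. Probab.} 21. arXiv:1603.05531.

\bibitem[Bennett(1962)]{Be}
G.~Bennett (1962).
Probability inequalities for the sum of independent random variables.
\emph{J. Amer. Statist. Assoc.} 57, 33--45.

\bibitem[Bickel and Wichura(1971)]{BW}
P.~J. Bickel and M.~J. Wichura (1971).
Convergence criteria for multiparameter stochastic processes and some
applications. \emph{Ann. Math. Statist.} 42, 1656--1670.

\bibitem[Bingham et~al.(1987)]{BGT}
N.~H. Bingham, C.~M. Goldie and J.~L. Teugels (1987).
\emph{Regular Variation}. Cambridge University Press.

\bibitem[Caravenna and Doney(2019)]{CD}
F.~Caravenna and R.~Doney (2019).
Local large deviations and the strong renewal theorem.
\emph{Electron. J. Probab.} 24. arXiv:1612.07635.

\bibitem[Chen and Samorodnitsky(2018)]{CS}
Z.~Chen and G.~Samorodnitsky (2018).
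Extreme value theory for long range dependent stable random fields.
arXiv:1810.07033. Published in \emph{J. Theoret. Probab.} 33 (2020).
Statement numbers refer to the arXiv version.

\bibitem[Chen and Wei(2026)]{CW}
Z.~Chen and R.~Wei (2026).
Quenched scaling limit of the first intersection of two independent
renewal processes: the critical case. arXiv:2612.34665.

\bibitem[Fisher and Tippett(1928)]{FT}
R.~A. Fisher and L.~H.~C. Tippett (1928).
Limiting forms of the frequency distribution of the largest or smallest
member of a sample. \emph{Proc. Cambridge Philos. Soc.} 24, 180--190.

\bibitem[Garsia and Lamperti(1962)]{GL}
A.~Garsia and J.~Lamperti (1962).
A discrete renewal theorem with infinite mean.
\emph{Comment. Math. Helv.} 37, 221--234.

\bibitem[Giacomin(2007)]{Gi}
G.~Giacomin (2007).
\emph{Random Polymer Models}. Imperial College Press.

\bibitem[Gnedenko(1943)]{Gn}
B.~Gnedenko (1943).
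Sur la distribution limite du terme maximum d'une s\'erie al\'eatoire.
\emph{Ann. of Math.} 44, 423--453.

\bibitem[Hawkes(1977)]{Ha}
J.~Hawkes (1977).
Intersections of Markov random sets.
\emph{Z. Wahrsch. Verw. Gebiete} 37, 243--251.

\bibitem[Lacaux and Samorodnitsky(2016)]{LS}
C.~Lacaux and G.~Samorodnitsky (2016).
Time-changed extremal process as a random sup measure.
\emph{Bernoulli} 22, 1979--2000.

\bibitem[Leadbetter et~al.(1983)]{LLR}
M.~R. Leadbetter, G.~Lindgren and H.~Rootz\'en (1983).
\emph{Extremes and Related Properties of Random Sequences and
Processes}. Springer.

\bibitem[O'Brien et~al.(1990)]{OTV}
G.~L. O'Brien, P.~J.~J.~F. Torfs and W.~Vervaat (1990).
Stationary self-similar extremal processes.
\emph{Probab. Theory Related Fields} 87, 97--119.

\bibitem[Owada and Samorodnitsky(2015)]{OS}
T.~Owada and G.~Samorodnitsky (2015).
Maxima of long memory stationary symmetric $\alpha$-stable processes,
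and self-similar processes with stationary max-increments.
\emph{Bernoulli} 21, 1575--1599.

\bibitem[Samorodnitsky(2004)]{Sa}
G.~Samorodnitsky (2004).
Extreme value theory, ergodic theory and the boundary between short
memory and long memory for stationary stable processes.
\emph{Ann. Probab.} 32, 1438--1468.

\bibitem[Samorodnitsky and Taqqu(1994)]{ST}
G.~Samorodnitsky and M.~S. Taqqu (1994).
\emph{Stable Non-Gaussian Random Processes}. Chapman and Hall.

\bibitem[Samorodnitsky and Wang(2019)]{SW}
G.~Samorodnitsky and Y.~Wang (2019).
Extremal theory for long range dependent infinitely divisible
processes. \emph{Ann. Probab.} 47, 2529--2562. arXiv:1703.07496.

\bibitem[Skorohod(1957)]{Sk}
A.~V. Skorohod (1957).
Limit theorems for stochastic processes with independent increments.
\emph{Theory Probab. Appl.} 2, 138--171.

\bibitem[Straf(1972)]{St}
M.~L. Straf (1972).
Weak convergence of stochastic processes with several parameters.
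\emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, vol.~2,
187--221.

\end{thebibliography}

\end{document}
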